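\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{deff}[thm]{\sc Definition}
\newenvironment{pf}{\par\noindent{\sl Proof.} }{\hfill$\Box$\par\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ser}{\langle\!\langle\Sigma^*\rangle\!\rangle}
\newcommand{\Nrat}{\N^{\rm rat}\ser}
\newcommand{\Nirat}{\N_\infty^{\rm rat}\ser}

\begin{document}

\title{\textbf{A Short Proof of the Axiomatization\\ of Rational Power Series}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bloom and \'Esik proved that the rational power series over $\N$ form the
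free partial iteration semirings, and that those over $\N_\infty$ form the
free algebras in a variety of iteration semirings given by three further
identities. Their argument relies on Krob's completeness theorem for regular
languages and on \'Esik's derivation of the commutative identities from the
group identities. We give a short proof that assumes neither. Its main step
is an induction showing that the star of a linear combination of functional
matrices is again such a combination, with the expected sum of coefficients.
Krob's theorem and the characterization by inductive $^*$-semirings follow.
\end{abstract}

\section{Introduction}

The identities of regular languages have finite axiomatizations when rules
of inference are allowed, as in the systems of Salomaa \cite{Salomaa} and
Kozen \cite{Kozen}, but they have no finite equational basis
\cite{Redko,Conway}. Conway \cite{Conway} proposed an infinite basis
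containing one identity for each finite group, and Krob \cite{Krob} proved
it complete. In later terminology, the regular languages form the free
iteration semirings satisfying $1^*=1$. \'Esik \cite{Esgroup} then showed,
for fixed point operations in general, that the group identities imply the
much more flexible commutative identities. Both proofs are long, and both
draw on the structure theory of finite semigroups.

Bloom and \'Esik \cite{BE} obtained the corresponding results for languages
with multiplicities. They proved that $\Nrat$ is the free partial iteration
semiring on $\Sigma$, and that $\Nirat$ is free on $\Sigma$ in the variety
of iteration semirings satisfying
\[
1^*1^*=1^*,\qquad 1^*a=a1^*,\qquad 1^*(1^*a)^*=1^*a^*.
\]
Their proof takes three theorems as input: those of Krob and \'Esik, and the
theorem of B\'eal, Lombardy and Sakarovitch \cite{BLS1,BLS2} that equivalent
$\N$-automata are connected by coverings and co-coverings. \'Esik and Kuich
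\cite{EK12} extended the results to other coefficient semirings, again by
way of simulations between automata.

In this paper we prove both freeness theorems directly from the axioms.
Consider a matrix $A=\sum_i x_if_i$, where the $f_i$ are the $0$-$1$
matrices of functions on a finite set. We show that $A^*$ has the same form,
with coefficients adding up to $(\sum_i x_i)^*$. When all the $f_i$ are
permutations, this comes from a group identity. When one of them is not, the
two Conway identities reduce the claim to a sum with fewer terms and to a
matrix indexed by a smaller set. No decomposition of semigroups or groups is
needed. The remaining argument treats natural and boolean coefficients
together, so that Krob's theorem is a consequence rather than a prerequisite.

The new part is the proof in Section~\ref{sec-comm}, and several ideas are
borrowed. Induction on states and letters, passing to the image of a letter
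that is not a permutation, was used by Wilke \cite{Wilke} for temporal logic.
It is akin to the local divisor proof of the Krohn--Rhodes theorem by Diekert,
Kufleitner and Steinberg \cite{DKS}. Lemma~\ref{lem-block} is a variant of
the block argument in \cite[Lemma 4.6]{BEK}, and Lemma~\ref{lem-perm} uses
the familiar absorption property of the regular representation. The two
constructions on automata in Section~\ref{sec-N}, which we give in full, are
due to B\'eal, Lombardy and Sakarovitch \cite{BLS1,BLS2}; see also \cite{EM}.
The last two sections streamline the reductions of \cite{BE}. For the two
freeness theorems we quote only Dickson's lemma, the basic matrix calculus of
Conway semirings, and the validity of the axioms for infinite sums.

Sections~\ref{sec-semi} and~\ref{sec-conway} contain the definitions, and
Section~\ref{sec-kleene} the translation of rational series into automata.
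The commutative identity is derived in Section~\ref{sec-comm}. The freeness
theorems for $\N$ and $\N_\infty$ are proved in Sections~\ref{sec-N}
and~\ref{sec-Ninf}. Section~\ref{sec-ord} deduces the ordered version.

\section{Semirings}
\label{sec-semi}

Semirings have a unit $1$ and an absorbing zero $0$. We write $\N$ for the
natural numbers, $\B$ for the boolean semiring, and $\N_\infty$ for
$\N\cup\{\infty\}$, with $0\cdot\infty=0$. A semiring is \emph{idempotent}
if $1+1=1$. There is a unique morphism from $\N$ to any semiring, and from
$\B$ to any idempotent semiring. Its image is central, and we apply it
without mention. The \emph{dual} $S^d$ of $S$ is obtained by reversing the
product.

Matrices are indexed by finite, possibly empty, sets, and $E$ denotes an
identity matrix. Functions between index sets act on the right. We identify
$f:P\to Q$ with the \emph{functional} $P\times Q$ matrix that has $1$ in the
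positions $(p,pf)$ and $0$ elsewhere. Composition is then matrix product.

For a set $\Sigma$, the semiring $S\ser$ of \emph{power series} consists of
the functions $\Sigma^*\to S$, with pointwise sum and Cauchy product. The
\emph{support} of a series is the set of words with nonzero coefficient.
A series is \emph{proper} if its support omits the empty word.

\section{Conway and iteration semirings}
\label{sec-conway}

\begin{deff}
A \emph{partial Conway semiring} is a semiring $S$ with a two-sided ideal
$D(S)$ and an operation $^*:D(S)\to S$ such that
\begin{align}
(a+b)^*&=a^*(ba^*)^* &&\text{if } a,b\in D(S),\label{eq-sum}\\
(ab)^*&=1+a(ba)^*b &&\text{if } a\in D(S)\text{ or } b\in D(S).
\label{eq-prod}
\end{align}
A morphism $S\to S'$ is a semiring morphism that maps $D(S)$ into $D(S')$
and preserves star.
\end{deff}

From (\ref{eq-prod}) one gets $0^*=1$, $a^*=1+aa^*=1+a^*a$ and
$(ab)^*a=a(ba)^*$. Star is extended to square matrices over $D(S)$ by the
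recursion
\begin{equation}
\label{eq-block}
\begin{pmatrix}A&B\\ C&D\end{pmatrix}^{\!*}=
\begin{pmatrix}
(A+BD^*C)^* & (A+BD^*C)^*BD^*\\
(D+CA^*B)^*CA^* & (D+CA^*B)^*
\end{pmatrix}.
\end{equation}
In particular, morphisms preserve the matrix star. The following standard
facts go back to \cite{Conway,BEbook}. For a partial star they are
3.5, 3.6 and 3.8--3.10 of \cite{BEK}. They involve no group identities.

\begin{prop}
\label{prop-matrix}
Let $S$ be a partial Conway semiring.
\begin{enumerate}
\item The matrix star does not depend on the ordering of the index set,
and (\ref{eq-block}) holds for every splitting of that set into two parts.
\item Identities (\ref{eq-sum}) and (\ref{eq-prod}) hold for square matrices,
with the matrices over $D(S)$ as the ideal.
\item With the same star, $S^d$ is a partial Conway semiring. The star of
$A^T$ computed over $S^d$ is $(A^*)^T$.
\end{enumerate}
\end{prop}

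By (\ref{eq-block}), the star of a block diagonal matrix is taken block by
block. Padding with zeros therefore extends (\ref{eq-prod}) to rectangular
matrices, one of which is over $D(S)$.

Let $G$ be a finite group, and let $\tau_g:G\to G$ be the right translation
$k\mapsto kg$. Given elements $x_g\in D(S)$, put $M_G=\sum_{g}x_g\tau_g$.
The $(k,l)$ entry of $M_G$ is $x_{k^{-1}l}$, so $M_G$ is unchanged when rows
and columns are renamed by a left translation. By
Proposition~\ref{prop-matrix}(1) the same is true of its star. Hence
\begin{equation}
\label{eq-y}
M_G^*=\sum_{g\in G}y_g\tau_g,\qquad\text{where } y_g=(M_G^*)_{1,g}.
\end{equation}

\begin{deff}
A \emph{partial iteration semiring} is a partial Conway semiring $S$ in which
the \emph{group identity}
\begin{equation}
\label{eq-group}
\sum_{g\in G}y_g=\Bigl(\sum_{g\in G}x_g\Bigr)^*
\end{equation}
holds for every finite group $G$ and all $x_g\in D(S)$. It is an
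\emph{iteration semiring} if $D(S)=S$.
\end{deff}

If $S$ is a partial iteration semiring, then so is $S^d$
\cite[Proposition 4.8]{BEK}. Indeed, $M_G^T$ arises from $M_G$ by replacing
each $x_g$ with $x_{g^{-1}}$, and by (\ref{eq-y}) the columns of its star
have the same sum as the rows. Now use Proposition~\ref{prop-matrix}(3).

A semiring is \emph{countably complete} if it has countable sums that extend
the finite ones, can be regrouped freely, and distribute with the product on
both sides. With $a^*=\sum_{n\ge0}a^n$, such a semiring is an iteration
semiring \cite{BEbook}. This applies to $\N_\infty\ser$. Its least
subsemiring containing $\Sigma$ and closed under star is the iteration
semiring $\Nirat$. Its least subsemiring containing $\Sigma$ and the stars of
its own proper elements is $\Nrat$. The latter has all coefficients in $\N$,
and is a partial iteration semiring whose ideal consists of its proper
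elements.

\section{The Kleene--Sch\"utzenberger theorem}
\label{sec-kleene}

We recall the classical constructions on automata, cf.\ \cite{BR,BEK}, since
we need them to work in all partial Conway semirings at once. Let $K$ be $\N$
or $\B$.

\begin{deff}
A \emph{$K$-automaton} $\bA=(\alpha,A,\beta)$ with finite state set $Q$
consists of a row $\alpha\in K^{1\times Q}$, a column
$\beta\in K^{Q\times1}$ and a formal sum $A=\sum_{a\in\Sigma}aA_a$, where the
$A_a\in K^{Q\times Q}$ are zero for all but finitely many $a$. Its
\emph{behavior} $|\bA|\in K\ser$ gives the word $w=a_1\cdots a_n$ the
coefficient $\alpha A_w\beta$, where $A_w=A_{a_1}\cdots A_{a_n}$.

If $S$ is a partial Conway semiring, idempotent when $K=\B$, and
$h:\Sigma\to D(S)$, we put
\[
A_h=\sum_a h(a)A_a,\qquad |\bA|_h=\alpha A_h^*\beta\in S.
\]
\end{deff}

When $K=\N$ and $h$ is the inclusion of $\Sigma$ in $\Nrat$, the equation
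$A_h^*=E+A_hA_h^*$ gives $|\bA|_h=|\bA|$, by induction on the length of words.

\begin{lem}
\label{lem-kleene}
There are $\N$-automata whose values, for all $S$ and $h$, are $0$, $1$ and
$h(a)$, for any given $a\in\Sigma$. Given $\N$-automata $\bA$ and $\bB$,
there are $\N$-automata whose values, for all $S$ and $h$, are
$|\bA|_h+|\bB|_h$ and $|\bA|_h|\bB|_h$. If $|\bA|$ is proper, then
$|\bA|_h\in D(S)$, and there is likewise an automaton for $|\bA|_h^*$.
\end{lem}

\begin{pf}
For $0$ and $1$ use one state and no transition, and for $a$ two states and
one transition. For the sum use the disjoint union. Let
$\bA=(\alpha,A,\beta)$ and $\bB=(\gamma,B,\delta)$, and omit the subscript
$h$ on matrices. By (\ref{eq-block}), the automaton
\[
\left(\begin{pmatrix}\alpha&\alpha\beta\gamma\end{pmatrix},\
\begin{pmatrix}A&A\beta\gamma\\0&B\end{pmatrix},\
\begin{pmatrix}0\\ \delta\end{pmatrix}\right)
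\]
has the value
$\alpha A^*A\beta\gamma B^*\delta+\alpha\beta\gamma B^*\delta
=\alpha A^*\beta\,\gamma B^*\delta$.
If $|\bA|$ is proper, then $\alpha\beta=0$, so $s=|\bA|_h$ equals
$\alpha A^*A\beta$ and lies in $D(S)$. Moreover,
\[
\alpha(A+A\beta\alpha)^*\beta=\alpha A^*(A\beta\alpha A^*)^*\beta
=(\alpha A^*A\beta)^*\alpha A^*\beta=s^*s,
\]
and adding the automaton for $1$ gives $s^*$.
\end{pf}

\begin{cor}
\label{cor-kleene}
The elements of $\Nrat$ are exactly the behaviors of $\N$-automata.
Let $r,s\in\Nrat$.
\begin{enumerate}
\item We have $r=m+p$ with $m\in\N$ and $p\in\Nrat$ proper.
\item The restrictions of $r$ to the support of $s$ and to its complement
belong to $\Nrat$.
\end{enumerate}
\end{cor}

\begin{pf}
The first sentence follows from the lemma with $h$ the inclusion. For (1),
write $\alpha A^*\beta=\alpha\beta+\alpha A^*A\beta$. For (2), we may assume
that $\Sigma$ is finite. The subset construction turns an automaton for $s$
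into a complete deterministic automaton for its support. Take the product of
this automaton, or of its complement, with an automaton for $r$.
\end{pf}

\section{The commutative identity}
\label{sec-comm}

Throughout this section $S$ is a partial iteration semiring. We want to pass
from $Z\rho=\rho A$ to $Z^*\rho=\rho A^*$, where $\rho$ is functional. The
first equation says that, when $Z$ is cut into blocks along the fibres of
$\rho$, every row of the block $Z_{pq}$ has sum $A_{pq}$. We work with a
stronger form of this condition, which is suited to induction.

\begin{deff}
Let $\F$ be a class of functions between finite sets, closed under
composition. A $P\times Q$ matrix is an \emph{$\F$-mixture of weight $s$} if
it can be written as
\[
x_1f_1+\cdots+x_nf_n,\qquad x_1+\cdots+x_n=s,
\]
with $n\ge0$, $x_i\in S$ and $f_i:P\to Q$ in $\F$. It is \emph{proper} if the
$x_i$ can be chosen in $D(S)$. We call $\F$ \emph{stable} if, for every $Q$,
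the star of a proper $Q\times Q$ $\F$-mixture of weight $s$ is an
$\F$-mixture of weight $s^*$. When $\F$ is the class of all functions, we
just say \emph{mixture}.
\end{deff}

Every row of an $\F$-mixture of weight $s$ has sum $s$. The sum and product
of $\F$-mixtures of weights $s$ and $t$ are $\F$-mixtures of weights $s+t$ and
$st$. The sum is proper if both terms are, and the product is proper if
either factor is. Equations (\ref{eq-y}) and (\ref{eq-group}) say that
\emph{the right translations of a finite group form a stable class}.

\begin{lem}
\label{lem-block}
Let $\F$ be stable, $\rho:R\to Q$, $A\in D(S)^{Q\times Q}$ and
$Z\in D(S)^{R\times R}$. Suppose that each block $Z_{pq}$, with rows
$p\rho^{-1}$ and columns $q\rho^{-1}$, is a proper $\F$-mixture of weight
$A_{pq}$. Then $Z^*\rho=\rho A^*$.
\end{lem}

\begin{pf}
Let $M$ be a $P\times P'$ matrix, where $P,P'\subseteq Q$. A \emph{(proper)
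lift} of $M$ is a $P\rho^{-1}\times P'\rho^{-1}$ matrix whose $(p,q)$ block is
a (proper) $\F$-mixture of weight $M_{pq}$ for all $p,q$. Sums and products of
lifts are lifts of the corresponding sums and products, with the same rules
for properness as above.

We claim that the star of a proper lift of a $P\times P$ matrix $M$ is a lift
of $M^*$. For $P$ empty there is nothing to prove, and for $|P|=1$ this is
stability. Otherwise split $P$ into two nonempty parts and apply
(\ref{eq-block}) to both $M$ and its lift. Going through the formula from the
inside out, each star is applied to a matrix indexed by one of the parts and,
on the other side, to a proper lift of it. The claim follows by induction on
$|P|$.

Thus $Z^*$ is a lift of $A^*$. Taking row sums in each block gives
$Z^*\rho=\rho A^*$.
\end{pf}

\begin{lem}
\label{lem-perm}
Let $G$ be the group of all permutations of a finite set $Q$, and let
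$A=\sum_{g\in G}x_g\,g$ with $x_g\in D(S)$. Then $A^*=\sum_{g\in G}y_g\,g$,
with $y_g$ as in (\ref{eq-y}). In particular, $A^*$ is a mixture of weight
$(\sum_g x_g)^*$.
\end{lem}

\begin{pf}
Let $\hat g$ be the permutation $(k,q)\mapsto(kg,qg)$ of $G\times Q$, and put
$Z=\sum_g x_g\hat g$. We cut $Z$ into blocks in two ways.

First use the fibres of the projection $\rho:G\times Q\to Q$, each identified
with $G$. Then $Z_{pq}=\sum_{g:\,pg=q}x_g\tau_g$ is a proper mixture of right
translations, of weight $A_{pq}$. So $Z^*\rho=\rho A^*$ by
Lemma~\ref{lem-block}.

Next use the orbits $\{(k,pk):k\in G\}$, $p\in Q$, each identified with $G$ by
the first coordinate. Now $Z$ is block diagonal, and every diagonal block is
$M_G$. Hence row $(1,p)$ of $Z^*$ has the entry $y_g$ in column $(g,pg)$, for
$g\in G$, and zeros elsewhere. Row $(1,p)$ of the equation $\rho A^*=Z^*\rho$
therefore reads $(A^*)_{pq}=\sum_{g:\,pg=q}y_g$, as required.
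\end{pf}

\begin{prop}
\label{prop-stable}
The class of all functions is stable.
\end{prop}

\begin{pf}
Let $A=x_1f_1+\cdots+x_nf_n$ with $x_i\in D(S)$ and $f_i:Q\to Q$. We use
induction on $|Q|$ and, for fixed $Q$, on $n$. If every $f_i$ is a
permutation, which includes the cases $Q=\emptyset$ and $n=0$, collect terms
and apply Lemma~\ref{lem-perm}.

Otherwise we may assume that the image $Q'$ of $f_n$ is smaller than $Q$.
Factor $f_n=\sigma\iota$, with $\sigma:Q\to Q'$ and $\iota:Q'\to Q$. Put
$x=x_n$, $B=\sum_{i<n}x_if_i$ and $b=\sum_{i<n}x_i$. By (\ref{eq-sum}) and
(\ref{eq-prod}),
\[
A^*=B^*(x\sigma\,\iota B^*)^*
=B^*\bigl(E+x\sigma\,(\iota B^*x\sigma)^*\,\iota B^*\bigr).
\]
By induction on $n$, the matrix $B^*$ is a mixture of weight $b^*$. So
$\iota B^*x\sigma$ is a proper $Q'\times Q'$ mixture of weight $b^*x$. By
induction on $|Q|$, its star is a mixture of weight $(b^*x)^*$. Hence $A^*$
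is a mixture of weight
\[
b^*\bigl(1+x(b^*x)^*b^*\bigr)=b^*(xb^*)^*=(b+x)^*,
\]
again by (\ref{eq-prod}) and (\ref{eq-sum}).
\end{pf}

Combining this with Lemma~\ref{lem-block} gives the commutative identity of
\cite{BEbook,BE}, in the following form.

\begin{cor}
\label{cor-comm}
Let $\rho:R\to Q$, $A\in D(S)^{Q\times Q}$ and $Z\in D(S)^{R\times R}$. If
each block $Z_{pq}$ is a proper mixture of weight $A_{pq}$, then
$Z^*\rho=\rho A^*$.
\end{cor}

\section{Free partial iteration semirings}
\label{sec-N}

Let $K$ be $\N$ or $\B$. Fix a partial iteration semiring $S$, idempotent if
$K=\B$, and a function $h:\Sigma\to D(S)$. We show that $|\bA|_h$ depends only
on the series $|\bA|$. Two elementary properties of $K$ will be used.

\begin{enumerate}
\item[(a)] \emph{A matrix over $K$ all of whose rows have sum $k$ is a mixture
of weight $k$.} For $\N$, remove one unit from every row, $k$ times over.
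For $\B$, the case $k=0$ is trivial, and a total relation is the union of the
functions contained in it.
\item[(b)] \emph{If $\sum_i r_i=\sum_j c_j$ in $K$, then some matrix over $K$
has row sums $r_i$ and column sums $c_j$.} For $\N$, partition one finite set
into parts of sizes $r_i$ and into parts of sizes $c_j$, and count the
intersections. For $\B$, take the entries $r_ic_j$.
\end{enumerate}

\begin{lem}
\label{lem-sim}
Let $C=\sum_a aC_a$ and $A=\sum_a aA_a$ be transition matrices of $K$-automata
with state sets $P$ and $Q$. If $X\in K^{P\times Q}$ satisfies $C_aX=XA_a$ for
all $a$, then $C_h^*X=XA_h^*$.
\end{lem}

\begin{pf}
Suppose first that $X$ is functional, and cut the matrices along its fibres.
Each row of the $(p,q)$ block of $C_a$ has sum $(A_a)_{pq}$, so by (a) this
block is a mixture of weight $(A_a)_{pq}$. Multiplying by $h(a)$ and summing
over $a$, we see that the $(p,q)$ block of $C_h$ is a proper mixture of weight
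$(A_h)_{pq}$. Thus Corollary~\ref{cor-comm} applies.

If $X^T$ is functional, apply this case to $A_a^TX^T=X^TC_a^T$ in the partial
iteration semiring $S^d$, and transpose back by
Proposition~\ref{prop-matrix}(3).

In general, view $X$ as a bipartite graph with $X_{pq}$ edges from $p$ to $q$.
Let $R$ be its set of edges, with endpoint maps $\lambda:R\to P$ and
$\rho:R\to Q$, so that $X=\lambda^T\rho$. The $(p,q)$ entry of $XA_a=C_aX$
reads
\[
\sum_{e:\,e\lambda=p}(A_a)_{e\rho,\,q}
=\sum_{e':\,e'\rho=q}(C_a)_{p,\,e'\lambda}.
\]
By (b) there is a $p\lambda^{-1}\times q\rho^{-1}$ matrix whose row sums are
the terms on the left and whose column sums are the terms on the right. As
$p$ and $q$ vary, these matrices fit together into a matrix
$Z_a\in K^{R\times R}$, which is zero if $A_a$ is. The conditions on rows and
columns say that
\[
Z_a\rho=\rho A_a,\qquad C_a\lambda^T=\lambda^TZ_a.
\]
The two special cases now give
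$C_h^*\lambda^T\rho=\lambda^TZ_h^*\rho=\lambda^T\rho A_h^*$.
\end{pf}

\begin{prop}
\label{prop-equiv}
If $\bA$ and $\bB$ are $K$-automata with $|\bA|=|\bB|$, then
$|\bA|_h=|\bB|_h$.
\end{prop}

\begin{pf}
Let $\bA=(\alpha,A,\beta)$ and $\bB=(\gamma,B,\delta)$. Consider the
$K$-semimodule of pairs of row vectors
\[
W=\{(u,v): uA_w\beta=vB_w\delta\ \text{ for all } w\in\Sigma^*\}.
\]
It contains $(\alpha,\gamma)$ and is closed under
$(u,v)\mapsto(uA_a,vB_a)$ for each letter $a$. It is also finitely generated.
For $K=\B$ it is finite. For $K=\N$, the difference of two componentwise
comparable elements of $W$ is in $W$. So $W$ is generated by its minimal
nonzero elements, and these are finite in number by Dickson's lemma.

Let the rows of the matrix $(X\ \ Y)$ generate $W$. Then $X\beta=Y\delta$,
and there are a row $\kappa$ and square matrices $C_a$ over $K$ with
\[
\alpha=\kappa X,\qquad \gamma=\kappa Y,\qquad XA_a=C_aX,\qquad YB_a=C_aY.
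\]
We take $C_a=0$ whenever $A_a$ and $B_a$ are zero. By Lemma~\ref{lem-sim},
\[
|\bA|_h=\kappa XA_h^*\beta=\kappa C_h^*X\beta
=\kappa C_h^*Y\delta=\kappa YB_h^*\delta=|\bB|_h,
\]
which completes the proof.
\end{pf}

We can now prove the first freeness theorem of \cite{BE}.

\begin{thm}
\label{thm-N}
For every set $\Sigma$ and every partial iteration semiring $S$, each function
$h:\Sigma\to D(S)$ extends uniquely to a morphism $\Nrat\to S$. That is,
$\Nrat$ is the free partial iteration semiring on $\Sigma$.
\end{thm}

\begin{pf}
By Corollary~\ref{cor-kleene} and Proposition~\ref{prop-equiv}, the rule
$|\bA|\mapsto|\bA|_h$ defines a function on $\Nrat$. Lemma~\ref{lem-kleene},
applied both to $h$ and to the inclusion of $\Sigma$ in $\Nrat$, shows that it
is a morphism extending $h$. It is unique because $\Sigma$ generates $\Nrat$.
\end{pf}

\section{A characterization of $\Nirat$}
\label{sec-Ninf}

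Write $\omega$ for $1^*$, so that $\omega=1+\omega$. Let $\V$ be the variety
of iteration semirings satisfying
\begin{equation}
\label{eq-V}
\omega\omega=\omega,\qquad \omega a=a\omega,\qquad
\omega(\omega a)^*=\omega a^*.
\end{equation}
Every countably complete semiring is in $\V$. There $\omega$ is a countably
infinite sum of $1$'s, so the first two identities follow from distributivity,
and they give $\sum_n\omega(\omega a)^n=\sum_n\omega a^n$. In particular
$\Nirat\in\V$, with $\omega=\infty$.

\begin{lem}
\label{lem-omega}
Let $S\in\V$, and write $a\equiv b$ when $\omega a=\omega b$. Then $\equiv$ is
a congruence and $S/{\equiv}$ is an idempotent iteration semiring. Moreover,
for $p,q\in S$ and for $m,n\in\N$ not both zero,
\begin{align}
(p+\omega q)^*&=p^*+\omega(p+q)^*qp^*,\label{eq-star1}\\
(m+\omega n+p+\omega q)^*&=\omega(p+q)^*.\label{eq-star2}
\end{align}
\end{lem}

\begin{pf}
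The relation respects sums, respects products because $\omega$ is central, and
respects star by the last identity in (\ref{eq-V}). We have $\omega\equiv1$ by
the first identity, and so $1+1\equiv1+\omega=\omega\equiv1$.

The Conway identities give
$(p+y)^*=p^*(1+(yp^*)^*yp^*)=p^*+(p+y)^*yp^*$. Put $y=\omega q$ and use
$p+\omega q\equiv p+q$ to obtain (\ref{eq-star1}).

For all $y$ we have $(1+y)^*=\omega(y\omega)^*=\omega y^*$. The element
$z=m+\omega n+p+\omega q$ has the form $1+y$, so $z^*=\omega z^*$. Since
$z\equiv1+p+q$, it follows that $z^*=\omega(1+p+q)^*=\omega(p+q)^*$.
\end{pf}

\begin{lem}
\label{lem-welldef}
Let $S\in\V$ and $h:\Sigma\to S$, and let $\varphi:\Nrat\to S$ be the morphism
of Theorem~\ref{thm-N}. For $r,s\in\Nrat$, the element
$\varphi(r)+\omega\varphi(s)$ depends only on the series $r+\infty s$.
\end{lem}

\begin{pf}
We first show that $\omega\varphi(s)$ depends only on the support $L$ of $s$.
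Take an $\N$-automaton for $s$ and replace its nonzero coefficients by $1$.
This gives a $\B$-automaton whose behavior is the characteristic series of
$L$, and whose value in the idempotent semiring $S/{\equiv}$ is the class of
$\varphi(s)$. By Proposition~\ref{prop-equiv} with $K=\B$, this class is
determined by $L$.

By Corollary~\ref{cor-kleene}(2), $r=r_0+r_1$ in $\Nrat$, where $r_1$ is the
restriction of $r$ to $L$ and $r_0$ its restriction to the complement. As
$r_1+s$ also has support $L$, we have
$\omega\varphi(s)=\omega\varphi(r_1)+\omega\varphi(s)$. Since
$1+\omega=\omega$, adding $\varphi(r_1)$ does not change this element. Hence
\[
\varphi(r)+\omega\varphi(s)=\varphi(r_0)+\omega\varphi(s).
\]
The right side depends only on $L$ and $r_0$. But $L$ is the set of words with
infinite coefficient in $r+\infty s$, and $r_0$ records the remaining
coefficients.
\end{pf}

The second freeness theorem of \cite{BE} follows.

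\begin{thm}
\label{thm-Ninf}
For every set $\Sigma$, the iteration semiring $\Nirat$ is the free algebra on
$\Sigma$ in $\V$.
\end{thm}

\begin{pf}
Let $S\in\V$ and $h:\Sigma\to S$. On the subset
$T=\{r+\infty s: r,s\in\Nrat\}$ of $\Nirat$, Lemma~\ref{lem-welldef} lets us
define
\[
\psi(r+\infty s)=\varphi(r)+\omega\varphi(s).
\]
This function extends $h$ and preserves $0$ and $1$. Clearly $T$ is closed
under sum and $\psi$ preserves it. The same holds for product, since
\[
(r+\omega s)(r'+\omega s')=rr'+\omega(rs'+sr'+ss')
\]
is valid in both $\Nirat$ and $S$.

For star, use Corollary~\ref{cor-kleene}(1) to write $r=m+p$ and $s=n+q$ with
$m,n\in\N$ and $p,q$ proper. Apply (\ref{eq-star1}) if $m=n=0$, and
(\ref{eq-star2}) otherwise, in both $\Nirat$ and $S$. On the right sides only
the proper series $p$ and $p+q$ are starred, and $\varphi$ preserves their
stars. So $T$ is closed under star and $\psi$ preserves it.

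As $T$ contains $\Sigma$, it is all of $\Nirat$, and $\psi$ is the unique
morphism extending $h$.
\end{pf}

The free algebras of $\V$ thus embed in the complete semirings
$\N_\infty\ser$. So the identities of $\V$ are exactly those common to all
countably complete semirings, or to any subclass containing the
$\N_\infty\ser$, such as the complete or the continuous semirings. We also
recover the theorem of \cite{Krob}.

\begin{cor}
The regular languages over $\Sigma$ form the free iteration semiring on
$\Sigma$ satisfying $1^*=1$.
\end{cor}

\begin{pf}
Taking supports is a morphism from $\Nirat$ onto the regular languages, which
therefore form an iteration semiring. They satisfy $1^*=1$. Any iteration
semiring $S$ with $1^*=1$ is in $\V$, and a morphism $\psi:\Nirat\to S$
satisfies $\psi(t)=\psi(\infty t)$. Hence $\psi$ factors through the support
morphism.
\end{pf}

\section{A characterization by least pre-fixed points}
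\label{sec-ord}

An \emph{inductive $^*$-semiring} is a semiring with a total star operation
and a partial order, for which sum and product are monotone, such that
\[
aa^*+1\le a^*,\qquad ax+b\le x\ \Rightarrow\ a^*b\le x.
\]
It is \emph{symmetric} if in addition $xa+b\le x$ implies $ba^*\le x$.
Morphisms are required to be monotone. \'Esik and Kuich \cite{EK04} proved
that every inductive $^*$-semiring is an iteration semiring with a monotone
star. We use this fact in the present section only. The \emph{sum order} on a
semiring is given by $x\le y$ iff $x+z=y$ for some $z$ in that semiring.

\begin{lem}
\label{lem-ind}
The order of an inductive $^*$-semiring $S$ contains the sum order. If $S$
satisfies $a\omega\le\omega a$, then $S\in\V$. This inequality holds whenever
$S$ is symmetric.
\end{lem}

\begin{pf}
From $1x+0\le x$ we get $0=\omega0\le x$, which proves the first claim and
gives $1\le\omega$. From $1(a\omega)+a=a\omega$ we get $\omega a\le a\omega$.
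In the symmetric case, $(\omega a)1+a=\omega a$ gives the opposite inequality.

Assume now that $a\omega\le\omega a$ for all $a$, so that $\omega$ is central.
From $\omega+2=\omega$ we get $\omega+\omega\le\omega$, and from this
$\omega\omega\le\omega$. Equality holds since $1\le\omega$. Finally,
$(\omega a)(\omega a^*)+\omega=\omega a^*$ gives
$(\omega a)^*\omega\le\omega a^*$, and the opposite inequality follows from
$a\le\omega a$.
\end{pf}

\begin{thm}
With the sum order, $\Nirat$ is a symmetric inductive $^*$-semiring. It is
free on $\Sigma$ among the inductive $^*$-semirings satisfying
$a1^*\le1^*a$, and hence among the symmetric ones.
\end{thm}

\begin{pf}
The sum order is contained in the coefficientwise order, so it is a partial
order, and it makes sum and product monotone. Suppose that $ax+b\le x$, say
$x=ax+b+c$ with $a,b,c,x\in\Nirat$. If $a$ is proper, this equation determines
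the coefficients of $x$ by induction on the length of words. Then
$x=a^*b+a^*c$. If $a$ is not proper, then all coefficients of $a^*b$ are $0$
or $\infty$, by (\ref{eq-star2}). Iterating the equation shows that $x$
dominates each $(1+a+\cdots+a^n)b$ coefficientwise, and hence dominates
$a^*b$. Then $x=a^*b+x$. In both cases $a^*b\le x$ in the sum order. The
symmetric rule is proved in the same way.

Let $S$ be an inductive $^*$-semiring satisfying $a1^*\le1^*a$. By
Lemma~\ref{lem-ind} and Theorem~\ref{thm-Ninf}, every function $\Sigma\to S$
extends uniquely to a morphism of iteration semirings $\Nirat\to S$. This
morphism preserves the sum order, so it is monotone by Lemma~\ref{lem-ind}.
\end{pf}

\end{document}
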